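\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{eg}{Example}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newcommand\la{\lambda}
\newcommand\bl{\bullet}
\newcommand\wh{\circ}
\newcommand\Z{\mathbb Z}

\title[Fully packed loops with a U-turn wall]
{Littlewood--Richardson coefficients from\\ fully packed loops with a U-turn wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fully packed loop configuration on a $2n\times n$ grid with U-turns has a black and a white link pattern, hence two partitions $\la,\mu$ inside the staircase $\delta$. Cantini and Sportiello found experimentally that its enumeration by $\la$, $\mu$ and closed loops deforms the Littlewood--Richardson coefficient $c^\delta_{\la\mu}$. We prove that the U-turns factor out of this enumeration, that it is invariant under transposing $\la$ alone, and that its leading coefficient is the $K$-theoretic Littlewood--Richardson coefficient. We also show that no deformation of Grothendieck polynomials with the usual containment property reproduces all the lower coefficients. The proofs use scattering diagrams with a $K$-matrix, and a duality exchanging rows with columns.
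\end{abstract}

\maketitle

\section{Introduction}

\subsection{A symmetry of the staircase}

Fix $n$ and let $\delta=(n-1,\ldots,1,0)$. Littlewood--Richardson coefficients are invariant under transposing all three partitions. For the staircase one may transpose just one, since $c^\delta_{\la\mu}=c^\delta_{\la^T\mu}$ (Stembridge; see \cite{RSW}). A geometric reason is that $s_\delta$ is the class in $Gr(n,2n)$ of the Lagrangian Grassmannian, the fixed locus of Grassmannian duality. Halacheva, Knutson and Zinn-Justin \cite{HKZ} compute restrictions to that locus by cutting a self-dual puzzle along its axis and placing a $K$-matrix on the cut.

We will also need the $K$-theoretic coefficients. Let $G_\nu=\sum_T\beta^{|T|-|\nu|}X^T$ be the stable Grothendieck polynomial, a sum over set-valued tableaux of shape $\nu$. Buch \cite{Buch} showed that these are linearly independent symmetric functions, and that
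\[
G_\nu(\mathbf X,\mathbf Y)=\sum_{\la,\mu\subseteq\nu}\beta^{|\la|+|\mu|-|\nu|}\,d^\nu_{\la\mu}\,G_\la(\mathbf X)G_\mu(\mathbf Y)
\]
with $d^\nu_{\la\mu}\in\Z_{\ge0}$. Here $d^\nu_{\la\mu}$ vanishes if $|\la|+|\mu|<|\nu|$, and equals $c^\nu_{\la\mu}$ if $|\la|+|\mu|=|\nu|$. The canonical Grothendieck polynomials of \cite{Yel} have these same structure constants. Stembridge's equality was extended to $K$-theory in \cite{AAN}.

We show that the numbers $d^\delta_{\la\mu}$ appear when a different symmetric object is cut along its axis, namely an alternating sign matrix.

\subsection{Fully packed loops with U-turns}

Take a grid with columns $1,\ldots,n$ from West to East and rows $1,\ldots,2n$ from South to North. On the East side, the \textbf{wall}, join rows $2i-1$ and $2i$ by an edge called a \textbf{U-turn}. The other three sides carry $4n$ external edges, the \textbf{legs}, which we read clockwise from the Southeast corner.

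A \textbf{fully packed loop configuration} (FPL) is a black and white colouring of the edges in which each vertex meets two edges of each colour, and the legs alternate in colour, starting with black. FPLs correspond to Kuperberg's U-turn alternating sign matrices \cite{Kup}. Those with only white U-turns correspond to vertically symmetric alternating sign matrices of order $2n+1$.

The black curves pair the $2n$ black legs into a \textbf{link pattern}, i.e.\ a noncrossing matching of $1,\ldots,2n$. The white curves do the same for the white legs. We identify a link pattern whose arches open at $o_1<\cdots<o_n$ with the partition $(o_n-n,\ldots,o_1-1)\subseteq\delta$. Thus nested arches give $\emptyset$, and reflection gives the transpose. Put
\[
\Psi_{\la\mu}(\tau,s)=\sum\tau^{\#\{\text{closed loops of either colour}\}}\,s^{\#\{\text{black U-turns}\}},
\qquad \Psi_{\la\mu}=\Psi_{\la\mu}(\tau,0),
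\]
where the sum is over FPLs with black pattern $\la$ and white pattern $\mu$.

Cantini and Sportiello introduced this refinement and made a series of conjectures about it \cite{Sp24}. They proposed that it gives structure constants for some unknown deformation of the canonical Grothendieck polynomials, a proposal still open in November 2025 \cite{Sp25}. The next three theorems prove their enumerative conjectures.\footnote{We know of these conjectures only through talks. The abstracts \cite{Sp24,Sp25} describe the refinement and the proposed deformation. Our attribution of the three individual statements rests on recollection of the slides, and the wording is ours.}

\begin{mainthm}{1A}\label{thm:A}
$\Psi_{\la\mu}(\tau,s)=(1+s)^n\,\Psi_{\la\mu}$.
\end{mainthm}

Setting $\tau=1$ and summing over $\la,\mu$ recovers a factorization from \cite{Kup}.

\begin{mainthm}{1B}\label{thm:B}
$\Psi_{\la\mu}=\Psi_{\la^T\mu}=\Psi_{\la\mu^T}=\Psi_{\mu\la}$.
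\end{mainthm}

The point is that one link pattern can be reflected while the other stays fixed. No symmetry of the grid does this.

\begin{mainthm}{1C}\label{thm:C}
Let $m=|\la|+|\mu|-|\delta|$. Then $\Psi_{\la\mu}$ involves only the powers $\tau^m,\tau^{m-2},\ldots$, and the coefficient of $\tau^m$ is $d^\delta_{\la\mu}$. In particular $\Psi_{\la\mu}=0$ if $m<0$, and $\Psi_{\la\mu}=c^\delta_{\la\mu}$ if $m=0$.
\end{mainthm}

\begin{eg}
For $n=3$, the $26$ vertically symmetric matrices of order $7$ are distributed as follows.
\[
\begin{array}{c|ccccc}
\Psi&\emptyset&1&2&11&21\\\hline
\emptyset&0&0&0&0&1\\
1&0&0&1&1&2\tau\\
2&0&1&\tau&\tau&\tau^2+1\\
11&0&1&\tau&\tau&\tau^2+1\\
21&1&2\tau&\tau^2+1&\tau^2+1&\tau^3+3\tau
\end{array}
\]
\end{eg}

\subsection{The lower coefficients}

Suppose that a family $f_\nu$ of symmetric functions has the \textbf{containment property} of the Schur and Grothendieck families: its coproduct constants $D^\nu_{\la\mu}$ vanish unless $\la,\mu\subseteq\nu$. Then the $f_\nu$ with $\nu\subseteq\delta$ span a coalgebra, whose dual is an associative algebra. For such families the proposed deformation does not exist, even if denominators are allowed.

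\begin{thm}\label{thm:no}
Let $n=4$, let $F\supseteq\mathbb Q(\tau)$ be a field, and let $\mathcal A$ be an associative $F$-algebra with basis $(g_\la)_{\la\subseteq\delta}$ and structure constants $D^\nu_{\la\mu}$. Assume that for some $\kappa\in F^\times$, the structure constants of the basis $\kappa^{|\la|}g_\la$ lie in a subring of $F$ admitting a homomorphism to $\mathbb C$ that sends them to $\beta^{|\la|+|\mu|-|\nu|}d^\nu_{\la\mu}$, for some $\beta\in\mathbb C$. Then $D^\delta_{\la\mu}\ne\Psi_{\la\mu}$ for some $\la,\mu$.
\end{thm}

We do not decide whether a family without the containment property can work.

\subsection{Method}

We follow the strategy of \cite{HKZ}. The half-domain becomes a scattering diagram with a $K$-matrix on the wall, and the Yang--Baxter and reflection equations move crossings through it. Fusing $K$ with a neighbouring line gives Theorem \ref{thm:A}. The main new ingredient is Proposition \ref{prop:dual}, which exchanges the parameters of the rows with those of the columns while reflecting only the black pattern. It is a two-colour version of the symmetry between the two sets of variables in Tsuchiya's determinant \cite{Tsu}.

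The closest earlier result is Nadeau's theorem that certain one-coloured FPLs in a triangle are counted by Knutson--Tao puzzles \cite{Nad}. Our Lemma \ref{lem:deg} is in the spirit of the excess formula of \cite{FN}. The $U_q(\widehat{sl}_4)$ integrability of two-coloured FPLs appears in \cite{JZ}, in a different form. Our interpolation argument is of Izergin--Korepin type, applied to link patterns as in the work of Di Francesco and Zinn-Justin (see \cite{DZ}).

\section{Link patterns and gyration}\label{sec:gyr}

Let $M=M_n$ be the space with basis the link patterns on $2n$ points. The Temperley--Lieb generator $e_i$ joins the strands at $i,i+1$ and creates a new arch there, a closed loop being worth $\tau$. On partitions,
\begin{equation}\label{eq:e}
e_i\la=\begin{cases}
\tau\la&\text{if $\la$ has an addable box of content $i-n$},\\
\la\setminus\square&\text{if $\la$ has a removable box $\square$ of content $i-n$},\\
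\text{a larger partition}&\text{otherwise.}
\end{cases}
\end{equation}
The reflection $\rho:\la\mapsto\la^T$ satisfies $\rho e_i\rho=e_{2n-i}$. We regard $\Psi=\sum\Psi_{\la\mu}\,\la\otimes\mu$ as an element of $M\otimes M$, and mark operators on the two factors by $\bl$ and $\wh$. Put $\Theta(\la\otimes\mu)=\mu^T\otimes\la^T$.

Orient the columns North, the odd rows East and the even rows West. A \textbf{directed configuration} is a colouring of the edges such that:
\begin{itemize}
\item at each vertex, as many black edges enter as leave;
\item the North legs and the West legs of odd rows are black, and the other legs are white.
\end{itemize}
At a two-coloured vertex we join edges of like colour. At a one-coloured vertex we join the two incoming edges, and also the two outgoing edges. Again we obtain two link patterns and some closed loops.

\begin{lem}\label{lem:gyr}
There is a bijection from directed configurations to FPLs that preserves $\la$, $\mu$, the total number of loops and the colours of the U-turns.
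\end{lem}

The proof applies the local move of Wieland's gyration \cite{Wie,CS} unevenly across the grid. Compare the toggle conjugations of \cite{SW} and the square moves of \cite{GPPSS}.

\begin{proof}
Label the faces, including those on the boundary, by $(a,b)$ with $0\le a\le n$ and $0\le b\le2n$. Let $t$ be an integer function on faces whose values at neighbouring faces differ by $1$. Orient a horizontal edge East if $t$ increases northwards across it, and West otherwise. Orient a vertical edge North if $t$ increases eastwards across it, and South otherwise. Each vertex is then a sink, a source, or a crossing of two oriented lines.

A \emph{$t$-configuration} obeys the FPL rule at sinks and sources, and the directed rule at crossings. Its black legs are the West legs pointing East, the North legs pointing North and the South legs pointing South.

Let $f$ be a face with $a<n$ at which $t$ has a local minimum, and raise $t(f)$ by $2$. At each corner of $f$, the two edges of $f$ both enter or both leave, and they are now reversed. So that corner changes from a sink or source to a crossing, or conversely. The rule at the corner continues to hold if its two edges in $f$ change colour when they agree, and still differ when they differ. Call the corner \emph{mixed} in the second case. If $f$ is on the boundary, its two legs have different colours, and we close $f$ up by regarding their ends as one more mixed corner.

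If $f$ has four mixed corners, keep its colours. Otherwise change the colours of all its edges. This is a bijection onto the configurations for the new $t$. Curves enter and leave $f$ only at mixed corners, one of each colour at each. With two mixed corners, both colours connect them before and after the move. With none, a loop changes colour. Hence all the statistics are preserved.

Finally, let $t_k(a,b)$ be the element of $\{\max(a,k),\max(a,k)+1\}$ with the parity of $a+b$. For $k<n$ we obtain $t_{k+1}$ from $t_k$ by raising the faces of value $k$, all of which are local minima with $a<n$. The $t_0$-configurations are the directed ones, and the $t_n$-configurations are the FPLs.
\end{proof}

\section{Two-coloured scattering diagrams}\label{sec:scat}

Take $q$ generic, and put $[u]=(q^u-q^{-u})/(q-q^{-1})$ and $\tau=[2]$. We often use
\begin{equation}\label{eq:trig}
[a+c][b+c]-[a][b]=[c][a+b+c],\qquad \tau[u]=[u+1]+[u-1].
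\end{equation}
A function has \textbf{degree at most $m$} in $u$ if it is a combination of $q^{mu},q^{(m-2)u},\ldots,q^{-mu}$. It is then determined by its values at $m+1$ points with distinct $q^{2u}$.

\begin{defn}[The $R$- and $K$-matrices]
A scattering diagram consists of oriented lines carrying parameters. Where a line with parameter $a$ arrives from the left and crosses a line with parameter $b$, put $u=a-b$. The crossing $R(u)$ has the following states and weights:
\[
\begin{array}{lc}
\text{two colours, each going straight}&[u]\\
\text{two colours, each turning}&1\\
\text{one colour, inputs joined and outputs joined (an $e$-tile)}&[u]\\
\text{one colour, each input joined to the output on its side (an identity tile)}&[1-u].
\end{array}
\]
A line with parameter $v$ leaves the wall with parameter $-v$ and the same colour. The weight $K(v)$ of this bounce is $[\xi-v]$ for black and $[\xi+v]$ for white.
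\end{defn}

The value of a diagram is the formal sum, over its states, of the induced pairing of the legs, multiplied by the weights and by $\tau$ for each loop.

\begin{lem}\label{lem:id}
The following identities hold.
\begin{enumerate}[i)]
\item The Yang--Baxter equation $R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u)$.
\item Unitarity, $R(u)R(-u)=[1+u][1-u]$.
\item $K$-fusion. Let $F(v,y)=R(v+y)K(v)R(v-y)$, with $K$ acting on the right strand. The entries of $F(v,y)$ that exchange the two colours are
\[
\bl\wh\to\wh\bl:\quad[2v][\xi+y],\qquad\qquad\wh\bl\to\bl\wh:\quad[2v][\xi-y].
\]
\item The reflection equation $K(y)R(v+y)K(v)R(v-y)=R(v-y)K(v)R(v+y)K(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ act as $e$ on two strands of the same colour, and as $\left(\begin{smallmatrix}q&1\\1&q^{-1}\end{smallmatrix}\right)$ on $(\bl\wh,\wh\bl)$. Then $T=U-q$ sends $\bl\wh$ to $\wh\bl$, and sends $\wh\bl$ to $\bl\wh+(q^{-1}-q)\wh\bl$. These are the formulas for the Hecke algebra module induced from the black and white Temperley--Lieb actions, in the basis of minimal coset representatives. So $[1-u]+[u]U$ is Jimbo's Hecke $R$-matrix \cite{Jim}, which satisfies i) and ii). It differs from $R(u)$ only in having turning weights $q^{\pm u}$. These are removed by rescaling the black state of each line with parameter $a$ by $q^a$.

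The first entry in iii) is $[\xi+v][v+y]+[\xi-v][v-y]$, which is evaluated by \eqref{eq:trig}. The second is the same with $y$ negated.

On two strands of one colour, iv) holds because $K$ is scalar and the $R$'s commute. On $(\bl\wh,\wh\bl)$ it says that the matrix $K(y)F(v,y)$ is symmetric, which follows from iii).
\end{proof}

Now make the directed grid into a scattering diagram. Column $j$ carries $y_j$. Rows $2i-1$ and $2i$ form one line, which carries $v_i=1+x_i$ on its way to the wall. The crossings in these two rows are $R(v_i-y_j)$ and $R(v_i+y_j)$. With the legs coloured as in \S\ref{sec:gyr}, the value of the diagram is a vector $Z(x;y)\in M\otimes M$. We attach to its two factors the \textbf{lists}
\begin{equation}\label{eq:lists}
\text{black: }(x_1,\ldots,x_n,y_1,\ldots,y_n),\qquad\text{white: }(y_n,\ldots,y_1,-x_1,\ldots,-x_n).
\end{equation}
On $M$ put $R_i(u)=[1-u]+[u]e_i$ and $S_i(u)=R_i(u)/[1+u]$. To swap the entries $p_i,p_{i+1}$ of a list we apply $S_i(p_i-p_{i+1})$. By i) and ii), every rearrangement of a list then defines a map, which we call \textbf{transport}. Conjugation by $\rho$ respects transport if we reverse and negate the lists.

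\begin{prop}\label{prop:basic}
We have $Z(x;y)=\prod_i[2v_i]\prod_j[\xi+y_j]\cdot\Phi(x;y)$, where $\Phi=\Phi_n$ is independent of $\xi$ and has the following properties.
\begin{enumerate}[a)]
\item Permuting the $x$'s, or the $y$'s, changes $\Phi$ by transport in both factors.
\item $\Phi$ has degree at most $2n-2$ in each variable.
\item $\Theta\,\Phi(x;y)=\Phi(x_n,\ldots,x_1;-y_1,\ldots,-y_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove a) for $Z$. Cross columns $j,j+1$ at the North side and push the crossing to the South side. With $u=y_j-y_{j+1}$, this gives
\[
R^\bl_{n+j}(u)\,Z=R^\wh_{n-j}(u)\,Z|_{y_j\leftrightarrow y_{j+1}}.
\]
For the $x$'s, cross the West ends of rows $2i$ and $2i+1$. The outer colours force both strands to go straight, so this multiplies $Z$ by $[v_i+v_{i+1}]$. The two incoming legs are now adjacent. Cross them, and push that crossing to the wall and back by i) and iv), as in \cite{Skl}. With $u=x_i-x_{i+1}$, we get
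\[
R^\bl_i(u)\,Z=R^\wh_{n+i}(u)\,Z|_{x_i\leftrightarrow x_{i+1}}.
\]
By unitarity, these two relations are a).

When $\xi=-y_n$, $K$-fusion prevents column $n$ from passing from white to black, so $Z=0$. By a), $Z$ vanishes at every $\xi=-y_j$. Since $Z$ has degree at most $n$ in $\xi$, this accounts for all its dependence on $\xi$.

Suppose next that $q^{2v_i}=\epsilon=\pm1$. Let $\sigma$ act on the $i$th row line by $1$ on white and $\epsilon$ on black. Then $K(v_i)$ is a multiple of $\sigma$, and $R(v_i+y)=\epsilon\,\sigma R(y-v_i)\sigma$. Applying unitarity from the wall outwards shows that the whole pair of rows acts as a multiple of $\sigma$. The line cannot then enter black and leave white. So $[2v_i]$ divides $Z$.

Every line changes colour an odd number of times, and each change has weight $1$. All other weights have degree at most $1$. So $Z$ has degree at most $2n-1$ in $y_j$ and at most $2n$ in $x_i$, which gives b).

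For c), flip the grid upside down, reverse all arrows and exchange the colours. This reverses the order of the $x$'s and negates the $y$'s. It also replaces $\xi$ by $-\xi$ and changes the sign of each $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
At $x=y=0$ identity tiles have weight $0$, and all other states of a crossing have weight $1$. So $Z(0;0)$ enumerates directed configurations. By Lemma \ref{lem:gyr} it equals $[\xi+1]^n\,\Psi(\tau,s)$ with $s=[\xi-1]/[\xi+1]$. By Proposition \ref{prop:basic} it also equals
\[
\tau^n[\xi]^n\,\Phi(0;0)=([\xi+1]+[\xi-1])^n\,\Phi(0;0).
\]
As $\xi$ is arbitrary, the theorem follows, and $\Phi(0;0)=\Psi$.
\end{proof}

\section{Exchanging rows with columns}\label{sec:dual}

Let $I_k:M_{n-1}\to M_n$ insert an arch at $k,k+1$. Consider a list of length $2n$ with two marked entries $a,b$. Deleting them leaves a list of length $2n-2$. We use three maps $M_{n-1}\to M_n$ from the short list to the long one.
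\begin{itemize}
\item $L$: put $a,b$ at the front, apply $I_1$, and transport.
\item $L'$: put $a,b$ at the end, apply $I_{2n-1}$, and transport.
\item $J$, defined when $b=a+1$ and $a$ precedes $b$: put $a,b$ in positions $k,k+1$, apply
\[
\prod_{c\text{ to their left}}[1+c-a]\prod_{c\text{ to their right}}[1+b-c]\cdot I_k,
\]
and transport without crossing $a$ and $b$.
\end{itemize}
The initial order of $a,b$ is immaterial for $L$ and $L'$, because $S_k(u)I_k=I_k$. The choice of $k$ is immaterial for $J$, because $e_{k-1}I_k=I_{k-1}$ and $e_kI_{k-1}=I_k$ give
\[
R_k(u-1)R_{k-1}(u)I_k=[u][2-u]\,I_{k-1}\qquad(u=c-a).
\]
Hence all three maps commute with transport, provided in the case of $J$ that $a$ stays before $b$. Conjugation by $\rho$ preserves $J$ and exchanges $L$ with $L'$.

\begin{lem}\label{lem:rec}
Mark the entries of \eqref{eq:lists} that involve $x_i$ or $y_j$. Let $\Phi_{n-1}$ be evaluated at the remaining variables, and let products run over $k\ne i$ and $l\ne j$.
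\begin{enumerate}[a)]
\item If $y_j=1+x_i$, then $\Phi=\prod_k[1+x_k+y_j]\prod_l[1-x_i-y_l]\cdot J^\bl L^\wh\,\Phi_{n-1}$.
\item If $y_j=-1-x_i$, then $\Phi=\prod_k[1+x_k-y_j]\prod_l[1-x_i+y_l]\cdot L'^\bl J^\wh\,\Phi_{n-1}$.
\item If $i=j=1$ and $y_1=1-x_1$, then
\[
S_n^\wh(1)\,\Phi=\prod_k[1+y_1-x_k]\prod_l[1+x_1-y_l]\cdot L^\bl J^\wh\,\Phi_{n-1},
\]
where the white list now has $-x_1,y_1$ in positions $n,n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
a) By transport we may take $i=j=1$, so that $y_1=v_1$. The Southwest crossing is $R(0)$, and the black strand must turn North there. Rows $1$ and $2$ are then white East of column $1$, and column $1$ stays black. What remains of the grid is the diagram of size $n-1$. The first U-turn and the crossings of column $1$ with the even rows contribute
\[
[\xi+y_1][2v_1]\prod_k[1+x_k+y_1].
\]
The black vertices of column $1$ drag the right end of an arch $I_1$ past $x_2,\ldots,x_n$. Read from the inside outwards, they are turned through a right angle, which exchanges the two tiles. So they act by $R(1-(v_k-y_1))=R(y_1-x_k)$. In the same way, rows $2$ and $1$ drag the two ends of a white arch $I_1$, created at the wall, past $y_n,\ldots,y_2$. They act by $R(-x_1-y_l)$ and $R(y_1-y_l)$ respectively.

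Now write each $R(u)$ as $[1+u]S(u)$. The factors $[1+y_1-x_k]$ and $[1+y_1-y_l]$ make up the normalization of $J$, and the others are as stated.

b) Apply Proposition \ref{prop:basic} c) to a).

c) Write $v=v_1$, so that $v+y_1=2$. Since $S_n(1)=e_n/\tau$, we must join the white legs $n,n+1$, divide by $\tau$ and apply $I_n^\wh$.

Consider the part of rows $1,2$ in columns $l,\ldots,n$, together with its U-turn, with these columns white above and below it. Let $B_l$ be its value when both West ends are black, and $W_l$ its value when both are white. Let $\overline W_l$ be $W_l$ with those two ends joined. Expanding the two crossings in column $l$ gives
\begin{align*}
B_l&=[v-y_l][v+y_l]\;1\otimes B_{l+1}+W_{l+1},\\
\overline W_l&=[v-y_l][v+y_l]\;1\otimes\overline W_{l+1}+[2-2v]\,W_{l+1},
\end{align*}
where the ends of $W_{l+1}$ become the ends of column $l$. The last coefficient is the sum
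\[
\tau[1-v+y_l][1-v-y_l]+[v-y_l][1-v-y_l]+[1-v+y_l][v+y_l],
\]
evaluated by \eqref{eq:trig}. At the wall, $\overline W_{n+1}=\tau[\xi+v]$ and $B_{n+1}=[\xi-v]$. Hence
\begin{equation}\label{eq:tel}
\overline W_2+[2v-2]B_2=[2v][\xi+y_1]\prod_{l\ge2}[v-y_l][v+y_l]\cdot\mathrm{Id}.
\end{equation}

Now look at column $1$. If the black strand turns North in row $1$, it goes straight through row $2$, and we get $[2]\overline W_2$. If it goes straight in row $1$, the weight is $[2v-2]$, and the joined white legs connect the South and West edges of the crossing $R(2)$ above it. The two all-white tiles there cancel, since $\tau[-1]+[2]=0$. The two-coloured state closes a loop and gives $\tau B_2$. So the total is $\tau$ times \eqref{eq:tel}.

In both surviving cases column $1$ is black above row $2$. As in a), it contributes $\prod_k[1+x_k+y_1][1+y_1-x_k]\cdot L^\bl$. Finally, $\prod_l[1+x_1+y_l]\prod_k[1+x_k+y_1]\cdot I_n^\wh=J^\wh$.
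\end{proof}

\begin{prop}\label{prop:dual}
Let $\Sigma$ be the transport from $(y_n,\ldots,y_1,-x_1,\ldots,-x_n)$ to the list $(-x_1,\ldots,-x_n,y_n,\ldots,y_1)$. Then
\[
\Sigma^\wh\,\Phi(x;y)=\rho^\bl\,\Phi(-y_n,\ldots,-y_1;\,-x_n,\ldots,-x_1).
\]
\end{prop}

\begin{proof}
We use induction on $n$, starting from $\Phi_0=1$. The two sides have the same lists, and both change by transport when the $x$'s are permuted. Regard them as functions of $y_1$, with the other variables generic.

The map $\Sigma$ is a product of $n^2$ factors $S(x_i+y_j)$, and the first to act is $S_n(x_1+y_1)$. At $y_1=-1-x_1$, Lemma \ref{lem:rec} b) puts $\Phi$ in the image of $I_n^\wh$, which $R_n^\wh(-1)$ kills. So the left side has no pole there, and by transport it has none at any $y_1=-1-x_i$. Thus both sides have degree at most $2n-2$ in $y_1$.

At $y_1=1+x_1$, apply Lemma \ref{lem:rec} a) to each side. Each becomes
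\[
\prod_{k>1}[1+x_k+y_1]\prod_{l>1}[1-x_1-y_l]\cdot J^\bl L^\wh
\]
applied to the corresponding side for $n-1$. At $y_1=1-x_1$, apply c) on the left and b) on the right. Each side becomes
\[
\prod_{k>1}[1+y_1-x_k]\prod_{l>1}[1+x_1-y_l]\cdot L^\bl J^\wh
\]
applied to the corresponding side for $n-1$. By induction and transport, the two sides agree at the $2n$ points $y_1=1\pm x_i$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
At $x=y=0$ we have $\Sigma=1$, so $\Psi=\rho^\bl\Psi$. Proposition \ref{prop:basic} c) gives $\Psi=\Theta\Psi$. These two symmetries generate the others.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}

We first bound the number of loops. We then use Proposition \ref{prop:dual} to move a variable from the black alphabet to the white one.

\begin{lem}\label{lem:deg}
Consider a state of the diagram for $Z$, with patterns $\la,\mu$. Suppose it has no black identity tiles, and as many white identity tiles in eastward rows as in westward rows. Then its number of loops lies in $|\la|+|\mu|-|\delta|-2\Z_{\ge0}$.
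\end{lem}

\begin{proof}
Let $c_E^\bl,c_W^\bl,c_E^\wh,c_W^\wh$ count the $e$-tiles of each colour in eastward and westward rows. Split the black edges into $n$ paths following the arrows. The path that ends at the top of column $j$ visits $j-1$ more vertices in eastward rows than in westward rows. A black, two-coloured or white vertex is visited $2$, $1$ or $0$ times respectively. Summing over $j$, and using the hypothesis on identity tiles, we get
\begin{equation}\label{eq:count}
(c_E^\bl-c_W^\bl)+(c_W^\wh-c_E^\wh)=|\delta|.
\end{equation}

Let $\ell$ be the number of black loops. Orient them counterclockwise, and orient each open black curve from its smaller leg to its larger one. Call an edge \emph{backward} if this orientation opposes its arrow. At each black $e$-tile exactly one input and one output are backward. So the backward edges form some number $d$ of paths following the arrows. Each runs from a closing leg $i\le n$ to an opening leg $n+j$. With sums taken over these paths,
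\[
|\la|=\sum(n+j-i).
\]

Straighten the black curves into the diagram of a word in the $e_k$ on $n$ upward strands, the legs $n,\ldots,1$ being at the bottom from left to right. At each $e$-tile, let $\alpha=1$ if the backward input is on the right and $\alpha=-1$ if it is on the left. Define $\gamma$ in the same way for the backward output. A backward path moves from strand $n+1-i$ to strand $j$, so
\[
\sum_{\text{tiles}}\frac{\gamma-\alpha}2=\sum\bigl(j-(n+1-i)\bigr).
\]
A cap or cup whose backward edge is on the left is a counterclockwise half-turn. The $d$ bottom arches and the $d$ top arches each make half a turn in total, the loops a full turn, and the through strands none. So
\[
-\sum_{\text{tiles}}\frac{\gamma+\alpha}2=d+\ell.
\]
Combining the last three displays gives
\[
|\la|-\ell=\sum_{\text{tiles}}\gamma+2\sum(n+1-i).
\]
In an eastward row, $\gamma=-1$ means that the backward path leaves the row northwards. A path starting at leg $i$ can do this at most $n+1-i$ times. Therefore $|\la|-\ell\in c_E^\bl-c_W^\bl+2\Z_{\ge0}$.

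The flip used in Proposition \ref{prop:basic} c) gives the same statement for white, with $E$ and $W$ exchanged. Add the two statements and use \eqref{eq:count}.
\end{proof}

This proves the assertion of Theorem \ref{thm:C} about powers of $\tau$. Give $\tau$ \textbf{weight} $1$, a new variable $X$ weight $-1$, and $\la\otimes\mu$ weight $|\delta|-|\la|-|\mu|$. Then every term of $\Psi$ has weight at most $0$. We must identify the part $\Psi^{\rm top}$ of weight $0$.

\begin{lem}\label{lem:last}
$\Phi(0;0,\ldots,0,u)=\Psi+\sum_{k\ge1}[u]^{2k}Y_k$, where the $Y_k$ have entries in $\Z[\tau]$ and all their terms have weight at most $0$.
\end{lem}

\begin{proof}
Take $\xi=1$, so that the U-turns are white and $Z=\tau^n[1+u]\,\Phi$. The last column and the wall form $n$ blocks $F(1,u)$. The nonzero entries of $F(1,u)/\tau$ are
\begin{gather*}
\bl\wh\to\wh\bl:\ [1+u],\qquad\wh\bl\to\bl\wh:\ [1-u],\qquad\bl\wh\to\bl\wh:\ 1,\\
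\wh\bl\to\wh\bl:\ 1-[u]^2,\qquad\wh\wh\to\wh\wh:\ R(1+u)R(1-u)=\tau e-[u]^2.
\end{gather*}
The first occurs once more often than the second, and $[1+u][1-u]=1-[u]^2$. In the last entry, $\tau e$ is the diagram of two $e$-tiles, and $-[u]^2$ multiplies the diagram of two identity tiles, one in each row. So Lemma \ref{lem:deg} applies to every term.
\end{proof}

Let $\bar e_i$ act as $e_i$ in the first two cases of \eqref{eq:e}, and as $0$ in the third. Following Fomin and Kirillov \cite{FK}, put
\[
A(X)=(1+X\bar e_1)(1+X\bar e_2)\cdots(1+X\bar e_{2n-1}).
\]

\begin{prop}\label{prop:move}
$A(X)^\bl\,\Psi^{\rm top}=A(X)^\wh\,\Psi^{\rm top}$.
\end{prop}

\begin{proof}
Write $S_i=S_i(u)$, and put
\[
Y=\rho^\bl\Phi(0;0,\ldots,0,u),\qquad V=\Phi(-u,0,\ldots,0;0),\qquad V'=\Phi(0,\ldots,0,-u;0).
\]
Proposition \ref{prop:dual} gives $V=(S_n\cdots S_1)^\wh Y$. Parts c) and a) of Proposition \ref{prop:basic} give
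\[
V'=\Theta V=(S_n\cdots S_{2n-1})^\bl\,\Theta Y,\qquad
(S_1\cdots S_{n-1})^\bl V'=(S_{2n-1}\cdots S_{n+1})^\wh V.
\]
Eliminate $V$ and $V'$, and apply $\rho^\wh$. With $X=[u]/[1-u]$, each $S_i$ is the same multiple of $1+Xe_i$. Hence
\begin{equation}\label{eq:exact}
\bigl((1+Xe_1)\cdots(1+Xe_{2n-1})\bigr)^\bl\rho^\wh\Theta Y
=\bigl((1+Xe_1)\cdots(1+Xe_{2n-1})\bigr)^\wh\rho^\wh Y.
\end{equation}
Since $[u]^2=X^2/(1+\tau X+X^2)$, this is an identity of power series in $X$ over $\Z[\tau]$, and every term of $[u]^2$ has weight at most $-2$. By Lemma \ref{lem:last} and Theorem \ref{thm:B}, both $\rho^\wh\Theta Y$ and $\rho^\wh Y$ equal $\Psi^{\rm top}$ plus terms of negative weight. By \eqref{eq:e}, $X\bar e_i$ preserves weight and $X(e_i-\bar e_i)$ lowers it. So the weight $0$ part of \eqref{eq:exact} is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The operator $A(X)$ sweeps the contents from high to low. It can therefore take $\nu$ to $\la$ only if $\nu/\la$ is a horizontal strip. On the way it meets an addable box in row $1$, and it meets one in row $r+1$ exactly when $\la_r>\nu_{r+1}$. So the coefficient of $\la$ in $A(X)\nu$ is
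\[
(1+\tau X)\cdot X^{|\nu/\la|}(1+\tau X)^{\#\{r:\ \la_r>\nu_{r+1}\}}.
\]
Apart from the first factor, this enumerates the ways to add a new largest letter to a set-valued tableau of shape $\la$ so as to reach shape $\nu$, with $\beta=\tau$. Put
\[
\mathcal G(\mathbf X;\mathbf Y)=\sum_{\la,\mu}\Psi^{\rm top}_{\la\mu}\,G_\la(\mathbf X)G_\mu(\mathbf Y).
\]
Proposition \ref{prop:move} then says that $\mathcal G(\mathbf X,X;\mathbf Y)=\mathcal G(\mathbf X;\mathbf Y,X)$. Move all the variables across, and note that $\Psi_{\emptyset\mu}=0$ for $\mu\ne\delta$ by Lemma \ref{lem:deg}. We obtain
\[
\mathcal G(\mathbf X;\mathbf Y)=\Psi_{\emptyset\delta}\,G_\delta(\mathbf X,\mathbf Y).
\]

It remains to check that $\Psi_{\emptyset\delta}=1$. A directed configuration with $\la=\emptyset$ has no backward edges, and so no all-black vertex. Suppose its U-turns are white, and work down from the top row. The strand entering at leg $i$ is forced to run East to column $n+1-i$ and then straight North. So there is exactly one such configuration, and it has no loops by Lemma \ref{lem:deg}.
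\end{proof}

\section{Proof of Theorem \ref{thm:no}}

Suppose that $D^\delta_{\la\mu}=\Psi_{\la\mu}$ for all $\la,\mu$. We derive incompatible bounds on the rank of this $14\times14$ matrix.

The $a\in\mathcal A$ for which no product $ab$ involves $g_\delta$ form a right ideal, whose codimension is that rank. By Theorem \ref{thm:B}, the ideal contains
\[
g_2-g_{11},\qquad g_3-g_{111},\qquad g_{31}-g_{211},\qquad g_{32}-g_{221}.
\]
Hence it also contains $h=(g_2-g_{11})^2$ and $hg_1$. After rescaling and specializing, the terms of largest size multiply by the Littlewood--Richardson rule. For $h$ and $hg_1$ these terms are
\[
-g_{31}+2g_{22}-g_{211}\qquad\text{and}\qquad g_{32}-2g_{311}+g_{221}.
\]
So the six elements are linearly independent, and the rank is at most $8$.

On the other hand, let $H=e_1+\cdots+e_7$. Since $Y=\Psi+O(X^2)$, the coefficient of $X$ in \eqref{eq:exact} is $H^\bl\Psi=H^\wh\Psi$. So the row space of $\Psi$ is stable under $H$. It contains row $\emptyset$, which is $\delta$. Set $\tau=1$, and write $(\la)$ for the sum of the distinct elements of $\{\la,\la^T\}$. By direct computation, each vector after the first in the following sequence is, modulo the earlier ones, a nonzero multiple of $H$ applied to its predecessor:
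\begin{gather*}
(321),\qquad(32)+(311),\qquad(31)+(22),\qquad(3)+3(21)-(22)+(32),\\
4(2)+2(21)+4(31)-(32),\qquad16(1)+2(21)+6(22)-17(32),\\
32(\emptyset)-2(21)-2(22)-(32),\\
102(21)-54(22)-5(32),\qquad210(21)-98(22)+165(32).
\end{gather*}
These nine vectors are linearly independent. So the rank is at least $9$ at $\tau=1$, and therefore also over $\mathbb Q(\tau)$. This is a contradiction.\qed

\end{document}
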